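\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title[On polynomial periodicity for plurigenera]{On polynomial periodicity for plurigenera and holomorphic tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}
\newcommand{\tor}{\mathrm{tor}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{say}[thm]{}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We consider birational invariants of the congruence abelian covers of a smooth
quasi-projective variety. We show that every plurigenus of a smooth projective
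model of the cover of level $N$ is a quasi-polynomial in $N$ for large $N$.
We then prove the same for holomorphic tensors of any fixed type, including
symmetric differentials. The case of differential forms is due to Hironaka,
Sakuma and Budur.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

We work over $\mathbb C$. Let $U$ be a smooth quasi-projective variety and $H$ be
a quotient group of $H_1(U,\mathbb Z)$. For a positive integer $N$, the
\textit{congruence cover} $U_N\to U$ is the \'etale cover with group $H/NH$.
Let $X_N$ be a smooth projective model of $U_N$. For example, if $g$ is a
nowhere vanishing regular function on $U$ which is not a proper power, then the
cyclic covers $z^N=g$ arise in this way with $H=\mathbb Z$. This paper is about
the dependence on $N$ of the birational invariants of $X_N$.

A function of $N$ is \textit{polynomial periodic} if, for some $M$, it is given by
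a polynomial on each residue class modulo $M$. It is
\textit{eventually polynomial periodic} if it agrees with such a function for all
large $N$.

The subject goes back to the work of Zariski \cite{Zar} and Libgober \cite{Lib} on
the irregularity of cyclic multiple planes. Sarnak and Adams \cite{SaAd} showed
that the Betti numbers of the unbranched covers are polynomial periodic. For
branched covers, the irregularity in dimension two was treated by Hironaka
\cite{Hir} and Sakuma \cite{Sak}, and Budur obtained the following theorem in
\cite{Bud}:

\begin{thm}[Budur]\label{thm_Bud}
Let $H=H_1(U,\mathbb Z)$. Then $h^0(X_N,\Omega^q_{X_N})$ is polynomial periodic
for every $q$.
\end{thm}

Differential forms give only a few of the classical birational invariants. If $T$
is any Schur functor, then $h^0(X,T\Omega^1_X)$ is a birational invariant of a
smooth projective variety $X$. These numbers include the plurigenera $P_m(X)$ and
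the dimensions of the spaces of symmetric differentials. So Theorem
\ref{thm_Bud} leaves the following question, which to our knowledge has not been
answered even for $P_2$:

\begin{ques}\label{ques1}
Does polynomial periodicity extend to the plurigenera $P_m(X_N)$ and, more
generally, to $h^0(X_N,T\Omega^1_{X_N})$?
\end{ques}

The new difficulty comes from singularities. The normal branched cover of a log
smooth compactification of $U$ has quotient singularities, whose local groups may
grow with $N$. They impose no conditions on differential forms, but they do impose
conditions on other tensors, and those conditions depend on $N$.

In Section \ref{sec3}, we answer Question \ref{ques1} for plurigenera:

\begin{thm}[= Theorem \ref{thm_pluri}]\label{thm1.3}
For every positive integer $m$, the plurigenus $P_m(X_N)$ is eventually
polynomial periodic.
\end{thm}

The word ``eventually'' cannot be removed (see Example \ref{ex_Fermat}), although it
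can be removed for the logarithmic plurigenera of $U_N$ (see Proposition
\ref{prop_log}). We also show that the Kodaira dimension of $X_N$ is eventually
periodic (see Proposition \ref{prop_kappa}).

The main point in the proof of Theorem \ref{thm1.3} is that the conditions imposed
by the singularities can be written with linear inequalities having constant
coefficients. As a result, only finitely many eigensheaves occur up to twists by
topologically trivial line bundles. The twists are controlled by the following
theorem, whose case $\Delta=0$ goes back to Chen and Hacon \cite{ChHa}:

\begin{thm}[{\cite[Theorem 1.3]{Shi}}]\label{thm_Shi}
Let $(X,\Delta)$ be a projective log canonical pair with rational boundary and
$a:X\to A$ be a morphism to an abelian variety. Suppose that $E$ is a Cartier
divisor with $E\sim_{\mathbb Q}m(K_X+\Delta)$, where $m\geq 1$ is an integer.
For each $j\geq 1$, the set of $\xi\in\Pic^0(A)$ with
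$h^0(X,\mathcal O_X(E)\otimes a^*\xi)\geq j$ is a finite union of torsion
translates of abelian subvarieties.
\end{thm}

Section \ref{sec4} deals with arbitrary tensors and completes the answer to
Question \ref{ques1}:

\begin{thm}[= Theorem \ref{thm_tensor}]\label{thm1.5}
For every Schur functor $T$, the dimension $h^0(X_N,T\Omega^1_{X_N})$ is eventually
polynomial periodic.
\end{thm}

Here we have no substitute for Theorem \ref{thm_Shi}, and the local conditions
defining the eigensheaves really vary with $N$ (see Example \ref{ex_sym}). We show
that they vary in finitely many algebraic families with parameter $N$. We then treat
the resulting moving cohomology support loci by the uniform Mordell--Lang theorem of
Gao, Ge and K\"uhne \cite{GGK}. The proof of Theorem \ref{thm1.3} needs no
Diophantine geometry.

The division of the character group into rational polytopes is due to Budur
\cite{Bud}. Diophantine results on subvarieties of algebraic groups were used to
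prove periodicity statements in \cite{SaAd} and in the work of Cutkosky and Srinivas
\cite{CuSr}.

\section{Preliminaries}\label{sec2}

Here we fix the notation for the rest of the paper. We write
$\mathbb N=\{0,1,2,\dots\}$. A \textit{coset} in an abelian variety means a
translate of an abelian subvariety.

\begin{say}[Cohomology support loci]\label{say_loci}
For a coherent sheaf $\mathcal F$ on a smooth projective variety $Y$, put
$$S^0_j(\mathcal F)=\{\xi\in\Pic^0(Y)\mid h^0(Y,\mathcal F\otimes\xi)\geq j\}.$$
These sets are Zariski closed, and they are empty for large $j$.
\end{say}

\begin{say}[Holomorphic tensors]\label{say_tensor}
By a \textit{tensor functor of degree $d$} we mean a functor
$V\mapsto T(V)\subset V^{\otimes d}$ given by the image of an idempotent in the
rational group algebra of the symmetric group on $d$ letters. Schur functors are of
this form, and so is $V\mapsto(\wedge^nV)^{\otimes m}$. If $\mu:X'\to X$ is a proper
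modification of complex manifolds, then $\mu_*T\Omega^1_{X'}=T\Omega^1_X$ by
Hartogs' theorem.
\end{say}

\begin{say}[Presburger sets]\label{say_Pres}
A subset of $\mathbb N^l$ is a \textit{Presburger set} if it can be defined from
finitely many affine linear inequalities with constant rational coefficients by
Boolean operations and quantifiers over the integers. Congruences to a fixed modulus
are therefore allowed. We use the following standard fact (see \cite{Woo}). If
$\Sigma\subset\mathbb N\times\mathbb N^l$ is a Presburger set all of whose fibers
$\Sigma(N)=\{v\mid (N,v)\in\Sigma\}$ are finite, then $\#\Sigma(N)$ is eventually
polynomial periodic.

The same then holds for $\sum_{v\in\Sigma(N)}g(v)$, where $g$ is any polynomial.
Indeed, for $g=\prod v_i^{a_i}$, this sum counts the tuples $(v,w)$ with
$v\in\Sigma(N)$ and $1\leq w_{ij}\leq v_i$ for $1\leq j\leq a_i$.
\end{say}

\begin{say}[Eigensheaves]\label{say_cover}
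Write $U=Y\setminus D$, where $Y$ is a smooth projective variety of dimension $n$ and
$D=\sum_{i\in I}D_i$ is a simple normal crossing divisor. Let $\gamma_i\in H$ be the
class of a meridian of $D_i$. For $J\subset I$ and $v\in\mathbb Z^J$, put
$\gamma(v)=\sum v_i\gamma_i$. A \textit{chart at} $p\in Y$ is a polydisc $\mathbb D$
centered at $p$, with coordinates $(x_i)_{i\in J}$ and $z=(z_1,\dots,z_{n-|J|})$,
such that $\mathbb D$ meets $D_i$ only for $i\in J$, and there $D_i=\{x_i=0\}$.
We take the coordinates to be algebraic functions regular at $p$.

Let $\widetilde U\to U$ be the cover with group $H$. For a character
$\chi:H\to\mathbb R/\mathbb Z$, let $\alpha_i\in[0,1)$ represent $\chi(\gamma_i)$.
Let $M_\chi$ be the sheaf on $Y$ whose local sections are the holomorphic functions
$g$ on the inverse image in $\widetilde U$ which satisfy
$g(\eta\cdot u)=e^{2\pi\sqrt{-1}\chi(\eta)}g(u)$ for $\eta\in H$ and are locally
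bounded over $Y$. It is a line bundle, generated on a chart by
$x^\alpha=\prod_{i\in J}x_i^{\alpha_i}$.

The normalization $Y_N$ of $Y$ in $U_N$ is toroidal. We take for $X_N$ a projective
toroidal resolution of $Y_N$ (see \cite{KKMS}). Let $f_N:X_N\to Y$ be the induced
morphism and $\Delta_N$ be the reduced inverse image of $D$. Then $\Delta_N$ has simple
normal crossings, and
$$\Omega^1_{X_N}(\log\Delta_N)=f_N^*\Omega^1_Y(\log D),\qquad
f_{N*}\mathcal O_{X_N}=\bigoplus_{N\chi=0}M_\chi.$$
Fix a tensor functor $T$ and put $\mathcal E=T\Omega^1_Y(\log D)$. The subsheaf
$f_{N*}T\Omega^1_{X_N}$ of $\mathcal E\otimes f_{N*}\mathcal O_{X_N}$ does not depend
on the resolution, so it is stable under $H/NH$. Thus
\begin{equation}\label{eq_dec}
f_{N*}T\Omega^1_{X_N}=\bigoplus_{N\chi=0}\mathcal F_{N,\chi},\qquad
\mathcal F_{N,\chi}\subset\mathcal E\otimes M_\chi.
\end{equation}
\end{say}

\begin{say}[Types of characters]\label{say_type}
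Fix a splitting $H=\mathbb Z^r\oplus H_{\tor}$ and write
$\eta=(\bar\eta,\eta_{\tor})$ for $\eta\in H$. Every character is uniquely of the form
$$\chi(\eta)=\langle\theta,\bar\eta\rangle+\varepsilon(\eta_{\tor}),\qquad
\theta\in[0,1)^r,\quad\varepsilon:H_{\tor}\to\mathbb Q/\mathbb Z.$$
Put $c_i=\alpha_i-\langle\theta,\bar\gamma_i\rangle$. We call $\tau=(\varepsilon,c)$
the \textit{type} of $\chi$. Each $c_i$ is bounded independently of $\chi$ and
represents $\varepsilon(\gamma_{i,\tor})$. So $c$ is rational and there are finitely
many types. The characters of type $\tau$ correspond to the points of
$$\Pi_\tau=\{\theta\in[0,1)^r\mid
0\leq\langle\theta,\bar\gamma_i\rangle+c_i<1\text{ for all }i\}.$$
The pairs $(N,\chi)$ with $N\chi=0$ and $\chi$ of type $\tau$ correspond, through
$\theta=y/N$, to the points of
$$\Sigma_\tau=\{(N,y)\in\mathbb N\times\mathbb N^r\mid
N\geq1,\ N\varepsilon=0,\ y/N\in\Pi_\tau\}.$$
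Multiplying the inequalities by $N$ shows that $\Sigma_\tau$ is a Presburger set.

Over each chart $\mathbb D$, choose a holomorphic $\mathbb C^r$-valued function
$\phi_{\mathbb D}$ on $\widetilde U$ which is a branch of
$\sum_{i\in J}\bar\gamma_i\log x_i$ on one connected component and satisfies
$\phi_{\mathbb D}(\eta\cdot u)=\phi_{\mathbb D}(u)+2\pi\sqrt{-1}\,\bar\eta$.
The differences $\phi_{\mathbb D}-\phi_{\mathbb D'}$ are holomorphic functions on
$\mathbb D\cap\mathbb D'$, and they form a cocycle. For $\theta\in\mathbb R^r$, let
$\lambda(\theta)$ be the line bundle with local generators
$\exp\langle\theta,\phi_{\mathbb D}\rangle$. Then
$$\lambda:\mathbb R^r\to\Pic^0(Y)$$
is a real linear map to $H^1(Y,\mathcal O_Y)$ followed by the exponential map. For
$\chi$ of type $\tau$, we have
\begin{equation}\label{eq_M}
M_\chi\cong M_\tau\otimes\lambda(\theta),
\end{equation}
where $M_\tau$ is the line bundle of functions with monodromy $\varepsilon$ that is
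generated on charts by $x^c$.
\end{say}

\section{Plurigenera of congruence covers}\label{sec3}

We begin by describing the sheaves $\mathcal F_{N,\chi}$. Since the description is
needed again in Section \ref{sec4}, we give it for any tensor functor $T$ of degree $d$.
It is a toric computation in the manner of Klyachko \cite{Kly}.

Fix a chart at $p$. Let $V$ be the vector space with basis $dx_i/x_i$, $dz_j$. For
$v\in\mathbb Z^J$, define $\rho_v\in V^*$ by $\rho_v(dx_i/x_i)=v_i$ and $\rho_v(dz_j)=0$.
For $k\in\mathbb N$, let $F_k(v)\subset V^{\otimes d}$ be the space of tensors whose
contraction with $\rho_v$ in any $k+1$ of the $d$ slots is zero. In particular,
$F_k(v)=V^{\otimes d}$ if $k\geq d$ or $v=0$. Put
$$L_N=\{v\in\mathbb Z^J\mid\gamma(v)\in NH\}.$$
If $N\chi=0$, $b\in\mathbb N^J$ and $v\in L_N\cap\mathbb N^J$, then
$\langle\alpha+b,v\rangle=\sum_{i\in J}(\alpha_i+b_i)v_i$ belongs to $\mathbb N$. Define
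\begin{equation}\label{eq_W}
W_{J,b}(N,\chi)=T(V)\cap\bigcap_{v\in L_N\cap\mathbb N^J}F_{\langle\alpha+b,v\rangle}(v).
\end{equation}

\begin{lem}\label{lem_local}
Assume that $N\chi=0$.

{\rm (i)} Let $s=\sum_{b\in\mathbb N^J}x^{\alpha+b}\xi_b(z)$ be a section of
$\mathcal E\otimes M_\chi$ on the chart, where the $\xi_b$ are $T(V)$-valued holomorphic
functions. Then $s$ is a section of $\mathcal F_{N,\chi}$ if and only if each $\xi_b$
takes values in $W_{J,b}(N,\chi)$.

{\rm (ii)} In \eqref{eq_W}, it suffices to use those $v$ with $0\leq v_i\leq N$ for all $i$.

{\rm (iii)} $W_{J,b}(N,\chi)$ is unchanged if each $b_i$ is replaced by $\min\{b_i,d\}$.
\end{lem}

\begin{proof}
(i) Let $Z$ be the affine toric variety with lattice $L_N$ and cone
$\mathbb R_{\geq0}^J$. Each connected component of the inverse image of the chart in
$Y_N$ is isomorphic to its inverse image in $Z\times\mathbb C^{n-|J|}$. The group $H/NH$
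permutes these components transitively and multiplies $s$ by scalars, so we may
consider just one. By \ref{say_tensor}, we can test whether $s$ is holomorphic on any
toric resolution of $Z$. Every primitive vector $v$ of $L_N$ in the cone defines a divisor
$E_v$ on some such resolution. So $s$ lies in $\mathcal F_{N,\chi}$ if and only if it has no
pole along any $E_v$.

Near the open orbit of $E_v$, choose monomial coordinates $t,w_2,\dots,w_{|J|}$ such that
$E_v=\{t=0\}$ and the $w_j$ are units. Then $dt/t$, $dw_j/w_j$, $dz_j$ form a basis of $V$.
The functional $\rho_v$ is $1$ on $dt/t$ and $0$ on the other basis vectors. Hence $F_k(v)$
is spanned by the basis tensors having at most $k$ factors $dt/t$. The functions
$x^{\alpha+b}$ are distinct Laurent monomials in $t$ and $w$, and the exponent of $t$ is
$\langle\alpha+b,v\rangle$. By uniqueness of Laurent expansions, $s$ has no pole along $E_v$
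if and only if each $\xi_b$ takes values in $F_{\langle\alpha+b,v\rangle}(v)$. The
condition for a positive multiple of $v$ follows from that for $v$.

(ii) We have
$$F_k(v)\cap F_{k'}(v')\subset F_{k+k'}(v+v').$$
Indeed, expand a contraction with $\rho_v+\rho_{v'}$ in $k+k'+1$ slots. Every term
involves $\rho_v$ at least $k+1$ times or $\rho_{v'}$ at least $k'+1$ times. So it
suffices to use generators of the monoid $L_N\cap\mathbb N^J$. Since
$N\mathbb Z^J\subset L_N$, this monoid is generated by its elements in $[0,N]^J$.

(iii) Suppose that $b_i\geq d$. If $v_i\geq1$, then $v$ imposes no condition. If
$v_i=0$, then the condition does not involve $b_i$.
\end{proof}

The number $\langle\alpha+b,v\rangle$ contains a product of two unknowns, the character
and the vector $v$. The next lemma removes this product.

\begin{lem}\label{lem_linear}
There is a finite set $H_0\subset H$, independent of $N$, such that every
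$v\in L_N\cap[0,N]^J$ satisfies $\gamma(v)=N\eta$ for some $\eta\in H_0$. If
$(N,\chi)$ corresponds to $(N,y)\in\Sigma_\tau$ with $\tau=(\varepsilon,c)$, then
\begin{equation}\label{eq_linear}
\langle\alpha+b,v\rangle=\langle y,\bar\eta\rangle+\langle c+b,v\rangle.
\end{equation}
\end{lem}

\begin{proof}
If $\gamma(v)=N\eta$, then $\bar\eta=\sum(v_i/N)\bar\gamma_i$ lies in a bounded subset
of $\mathbb Z^r$. Since $H_{\tor}$ is finite, this gives $H_0$. To get \eqref{eq_linear},
substitute $\alpha_i=\langle y,\bar\gamma_i\rangle/N+c_i$.
\end{proof}

We need two more lemmas. The first is a well-known semicontinuity argument.

\begin{lem}\label{lem_summand}
Let $\mathcal F$ and $\mathcal F'$ be coherent sheaves on $Y$. If
$S^0_j(\mathcal F\oplus\mathcal F')$ is a finite union of cosets for every $j$, then so
is $S^0_j(\mathcal F)$.
\end{lem}

\begin{proof}
Let $Z$ be an irreducible component of $S^0_j(\mathcal F)$. Let $a$ and $a'$ be the
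generic values of $h^0(\mathcal F\otimes\xi)$ and $h^0(\mathcal F'\otimes\xi)$ on $Z$.
Choose a component $Z'$ of $S^0_{a+a'}(\mathcal F\oplus\mathcal F')$ containing $Z$. The
generic values on $Z'$ are at most $a$ and $a'$, and their sum is at least $a+a'$. So
they equal $a$ and $a'$. Thus $Z'\subset S^0_j(\mathcal F)$, and $Z=Z'$ is a coset.
\end{proof}

\begin{lem}\label{lem_coset}
Let $Z\subset\Pic^0(Y)$ be a finite union of cosets. There is a finite union
$R\subset\mathbb R^r$ of rational affine subspaces such that, for
$\theta\in\mathbb Q^r\cap[0,1]^r$, we have $\lambda(\theta)\in Z$ if and only if
$\theta\in R$. In particular,
$\{(N,y)\in\Sigma_\tau\mid\lambda(y/N)\in Z\}$ is a Presburger set.
\end{lem}

\begin{proof}
We may assume that $Z$ is a translate of one abelian subvariety $B$. Lift
$\mathbb R^r\to\Pic^0(Y)/B$ to a real linear map to the Lie algebra. The inverse image
of a point of $\Pic^0(Y)/B$ in the Lie algebra is closed and discrete. So
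$\lambda^{-1}(Z)$ is a union of affine subspaces, only finitely many of which meet
$[0,1]^r$. Replace each of these by the affine span of its rational points. This gives
$R$. The last assertion follows by clearing the denominator $N$.
\end{proof}

\begin{thm}[= Theorem \ref{thm1.3}]\label{thm_pluri}
For every positive integer $m$, the plurigenus $P_m(X_N)$ is eventually
polynomial periodic.
\end{thm}

\begin{proof}
Take $T=(\wedge^n)^{\otimes m}$, so that $d=nm$ and
$\mathcal E=\mathcal O_Y(m(K_Y+D))$. By \eqref{eq_dec}, it suffices to consider the
contribution of the characters of one type $\tau$.

\setcounter{step}{0}
\begin{step}
We show that finitely many sheaves occur, up to twists.

Write $\mathcal F_{N,\chi}=\mathcal I_{N,\chi}\otimes\mathcal E\otimes M_\chi$, where
$\mathcal I_{N,\chi}$ is an ideal sheaf. The space $T(V)$ is a line. For $v\neq0$, it is
contained in $F_k(v)$ exactly when $k\geq m$. By Lemma \ref{lem_local}, the ideal
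$\mathcal I_{N,\chi}$ is determined once we know which of the finitely many spaces
$W_{J,b}(N,\chi)$ with $b\in\{0,\dots,d\}^J$ are zero. By Lemma \ref{lem_linear},
$W_{J,b}(N,\chi)=0$ if and only if there are $\eta\in H_0$ and $v\in\mathbb Z^J$ with
$$v\neq0,\qquad 0\leq v_i\leq N,\qquad\gamma(v)=N\eta,\qquad
\langle y,\bar\eta\rangle+\langle c+b,v\rangle<m.$$
For fixed $\eta$, these are Presburger conditions on $(N,y,v)$, and $H_0$ is finite.
So $\Sigma_\tau$ is a disjoint union of finitely many non-empty Presburger sets $\Sigma$
on each of which $\mathcal I_{N,\chi}$ is a fixed ideal $\mathcal I_\Sigma$. Put
$\mathcal G_\Sigma=\mathcal I_\Sigma\otimes\mathcal E\otimes M_\tau$. By \eqref{eq_M},
$$\mathcal F_{N,\chi}\cong\mathcal G_\Sigma\otimes\lambda(y/N)
\qquad\text{for }(N,y)\in\Sigma.$$
\end{step}

\begin{step}
We show that each $S^0_j(\mathcal G_\Sigma)$ is a finite union of cosets.

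Choose $(N_0,y_0)\in\Sigma$. Apply Theorem \ref{thm_Shi} with $\Delta=0$ to the
morphism from $X_{N_0}$ to the Albanese variety of $Y$. It shows that all the loci
$S^0_j(f_{N_0*}\omega_{X_{N_0}}^{\otimes m})$ are finite unions of cosets. The sheaf
$\mathcal G_\Sigma\otimes\lambda(y_0/N_0)$ is a direct summand of this direct image, so
Lemma \ref{lem_summand} applies to it. Removing the twist only translates the loci.
\end{step}

\begin{step}
The contribution of $\tau$ to $P_m(X_N)$ is
$$\sum_\Sigma\sum_{j\geq1}
\#\{y\in\Sigma(N)\mid\lambda(y/N)\in S^0_j(\mathcal G_\Sigma)\}.$$
Only finitely many of the loci are non-empty. By Step 2, Lemma \ref{lem_coset} and
\ref{say_Pres}, each term is eventually polynomial periodic.
\end{step}
\end{proof}

\begin{ex}\label{ex_Fermat}
Let $U=\mathbb P^1\setminus\{0,1,\infty\}$ and $H=H_1(U,\mathbb Z)$. Then $X_N$ is the
Fermat curve of degree $N$. We have $P_2(X_N)=3N(N-3)/2$ for $N\geq4$, whereas
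$P_2(X_3)=1$. Two polynomial periodic functions which agree for large $N$ are equal.
So $P_2(X_N)$ is not polynomial periodic on the set of all positive integers.
\end{ex}

For the open varieties $U_N$, no values of $N$ have to be excluded.

\begin{prop}\label{prop_log}
For every positive integer $m$, the logarithmic plurigenus
$h^0(X_N,m(K_{X_N}+\Delta_N))$ of $U_N$ is polynomial periodic.
\end{prop}

\begin{proof}
The eigensheaves are now $\mathcal E\otimes M_\tau\otimes\lambda(y/N)$ with
$\mathcal E=\mathcal O_Y(m(K_Y+D))$. Fix a type $\tau$ with $\Sigma_\tau\neq\emptyset$.
Step 2 above, applied to the log canonical pair $(X_{N_0},\Delta_{N_0})$, shows that
$S^0_j(\mathcal E\otimes M_\tau)$ is a finite union of cosets. Let $R_j$ be the
corresponding set in Lemma \ref{lem_coset}. The contribution of $\tau$ is zero unless
$N\varepsilon=0$, in which case it is
$\sum_j\#(\mathbb Z^r\cap N(\Pi_\tau\cap R_j))$. Each $\Pi_\tau\cap R_j$ is a finite
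disjoint union of relatively open rational polytopes. By Ehrhart's theorem, the number
of lattice points in the $N$-th dilate of such a polytope is polynomial periodic.
\end{proof}

The threshold and the period in Theorem \ref{thm_pluri} may depend on $m$, so the
theorem says nothing directly about the Kodaira dimension. For this we return to
Lemma \ref{lem_local}.

\begin{prop}\label{prop_kappa}
Let $e$ be the exponent of $H_{\tor}$. For all large $N$, the Kodaira dimension
$\kappa(X_N)$ depends only on $\gcd(N,e)$.
\end{prop}

\begin{proof}
Let $\mathcal R_N\subset\bigoplus_mH^0(Y,m(K_Y+D))$ be the ring of $H/NH$-invariant
pluricanonical forms on $X_N$. The canonical ring of $X_N$ is integral over
$\mathcal R_N$, so the two rings have the same transcendence degree. Choose $C\geq1$
with $\|\bar\gamma_i\|_\infty\leq C$ for all $i$. We claim that
$\mathcal R_N\subset\mathcal R_{N'}$ whenever $N'\geq CN$ and $\gcd(N',e)=\gcd(N,e)$.

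Let $x^b$ occur in the expansion of an element of $\mathcal R_N$ of degree $m$ on a
chart. Then $\langle b,v\rangle\geq m$ for all nonzero $v\in L_N\cap\mathbb N^J$. In
particular, $Nb_i\geq m$ for all $i\in J$. Take a nonzero
$v\in L_{N'}\cap\mathbb N^J$ and write $\gamma(v)=N'\eta$. If $\bar\eta=0$, then
$v\in L_N$ because $N'H_{\tor}=NH_{\tor}$. Otherwise $C\sum v_i\geq N'$, so
$\sum v_i\geq N$. In both cases $\langle b,v\rangle\geq m$, which proves the claim.

For each value of $\gcd(N,e)$, apply the claim to an $N$ for which $\kappa(X_N)$ is
maximal.
\end{proof}

\section{Holomorphic tensors on congruence covers}\label{sec4}

We now turn to an arbitrary tensor functor. The first step in the proof of Theorem
\ref{thm_pluri} fails in this generality:

\begin{ex}\label{ex_sym}
Suppose that $n=2$, $H=\mathbb Z$, $J=\{1,2\}$ and $\gamma_1=\gamma_2=1$, so that
$Y_N$ has a singularity of type $A_{N-1}$. Let $T=\Sym^3$, $\chi(1)=1/N$ and
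$b=(1,0)$, with $N\geq2$. Among the vectors in Lemma \ref{lem_local} (ii), only
$(0,N)$ and $(1,N-1)$ impose conditions. The corresponding values of
$\langle\alpha+b,v\rangle$ are $1$ and $2$. Hence $W_{J,b}(N,\chi)$ is the line spanned by
$$\left(\frac{dx_1}{x_1}\right)^2\left((N-1)\frac{dx_1}{x_1}-\frac{dx_2}{x_2}\right).$$
These lines are distinct for distinct $N$.
\end{ex}

So we have to consider cohomology support loci which move with $N$. We use the
following two theorems.

\begin{thm}[{\cite[Theorem 1.1]{GGK}}]\label{thm_GGK}
Let $A$ be a polarized complex abelian variety, $Z\subset A$ be an irreducible closed
subvariety and $\Gamma\subset A$ be a subgroup of finite rank. Then $Z\cap\Gamma$ is
covered by finitely many cosets contained in $Z$, whose number is bounded in terms of
$\dim A$, $\deg Z$ and the rank of $\Gamma$.
\end{thm}

\begin{thm}[{\cite{Mor}}]\label{thm_Mor}
Let $A$ be an abelian variety over a field $K$ which is finitely generated over
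$\mathbb Q$. There is a positive semi-definite quadratic form $\hat h$ on
$A(\overline K)$ such that, for every $C$, only finitely many $x\in A(\overline K)$
satisfy $\hat h(x)\leq C$ and $[K(x):K]\leq C$.
\end{thm}

From now on, put $A=\Pic^0(Y)$.

\begin{prop}\label{prop_moving}
Let $Z\subset\mathbb A^1\times A$ be a constructible set. Then, for each type $\tau$,
$$\{(N,y)\in\Sigma_\tau\mid(N,\lambda(y/N))\in Z\}$$
is a Presburger set.
\end{prop}

\begin{proof}
Presburger sets are stable under Boolean operations, so we may assume that $Z$ is
closed. Let $Z_t\subset A$ be its fiber over $t$, and put
$\Theta=\lambda(\mathbb Q^r\cap[0,1]^r)$. We will find a finite union $Z_\infty$ of
cosets such that
\begin{equation}\label{eq_stable}
Z_N\cap\Theta=Z_\infty\cap\Theta\qquad\text{for all large }N.
\end{equation}
The proposition then follows from Lemma \ref{lem_coset}, since the remaining values of
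$N$ account for only finitely many points of $\Sigma_\tau$.

\setcounter{step}{0}
\begin{step}
There is a finite set $\mathcal B$ of abelian subvarieties of $A$ such that every
maximal coset in any $Z_t$ is a translate of a member of $\mathcal B$. This is a version
of a lemma of Bogomolov \cite{Bog}, and we include a proof.

Consider the triples $(t,x,W)$, where $W\subset\Lie A$ is a complex linear subspace and
$x+\exp W\subset Z_t$. This condition says that all iterated derivatives along $W$ of the
local equations of $Z$ vanish at $(t,x)$, so it is Zariski closed. By Chevalley's theorem,
the triples for which $W$ is maximal at $(t,x)$ form a constructible set, and its image
in the union of the Grassmannians of $\Lie A$ is constructible. The Zariski closure of
$\exp W$ is an abelian subvariety. Hence the maximal subspaces at $(t,x)$ are precisely
the tangent spaces of the maximal cosets in $Z_t$ through $x$. Since $A$ has only countably
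many abelian subvarieties, the image is countable. Being constructible, it is finite.
\end{step}

\begin{step}
We bound the fields of definition of the relevant cosets.

Let $a_1,\dots,a_r\in A$ be the images under $\lambda$ of the standard basis. Let $\Gamma$
be the group of points having a positive multiple in $\sum\mathbb Za_j$. It has finite
rank and contains $\Theta$ and all torsion points. Choose a finitely generated field
$K\subset\mathbb C$ over which $A$, $Z$, the $a_j$ and the members of $\mathcal B$ are
defined. Then $\Gamma\subset A(\overline K)$, and $\Gamma$ is stable under
$\Aut(\mathbb C/K)$.

The number and the degrees of the irreducible components of $Z_t$ are bounded
independently of $t$. By Theorem \ref{thm_GGK}, there is an integer $\nu$ such that each
$Z_N\cap\Gamma$ is covered by at most $\nu$ cosets contained in $Z_N$. Since $\Gamma$
contains the torsion points, it is Zariski dense in every coset that it meets. So the
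Zariski closure of $Z_N\cap\Gamma$ has at most $\nu$ irreducible components, and each of
them is a maximal coset in $Z_N$. As $N$ is an integer, $Z_N$ is defined over $K$, and
$\Aut(\mathbb C/K)$ permutes these components.

Let $x\in Z_N\cap\Theta$. By Step 1, it lies on such a component $x+B$ with
$B\in\mathcal B$. The image $\bar x$ of $x$ in $A/B$ has at most $\nu$ conjugates, so
$[K(\bar x):K]\leq\nu$.
\end{step}

\begin{step}
Let $\hat h$ be a height on $A/B$ as in Theorem \ref{thm_Mor}. Since $x\in\Theta$, there
are integers $M\geq1$ and $0\leq l_j\leq M$ with $Mx=\sum l_ja_j$. Therefore
$$\hat h(\bar x)^{1/2}\leq\sum_{j=1}^r\hat h(\bar a_j)^{1/2}.$$
By Theorem \ref{thm_Mor}, the cosets $x+B$ found in Step 2 belong to a finite list which
is independent of $N$ and $x$. For a fixed coset, the set of $t$ such that it is contained
in $Z_t$ is closed, hence finite or equal to $\mathbb A^1$. Let $Z_\infty$ be the union of
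those cosets in the list that are contained in every $Z_t$. Then \eqref{eq_stable} holds.
\end{step}
\end{proof}

\begin{thm}[= Theorem \ref{thm1.5}]\label{thm_tensor}
For every tensor functor $T$, the dimension $h^0(X_N,T\Omega^1_{X_N})$ is eventually
polynomial periodic.
\end{thm}

\begin{proof}
Let $d$ be the degree of $T$. As before, we consider the contribution of one type
$\tau=(\varepsilon,c)$.

\setcounter{step}{0}
\begin{step}
We divide $\Sigma_\tau$ into finitely many Presburger sets on which the spaces
$W_{J,b}(N,\chi)$ depend only on $N$.

Fix $J$, $b\in\{0,\dots,d\}^J$ and $\eta\in H_0$, and consider the rational polytope
$$Q=\Bigl\{w\in[0,1]^J\Bigm|\sum w_i\bar\gamma_i=\bar\eta\Bigr\}.$$
If $Q$ is empty, then $\eta$ does not occur in Lemma \ref{lem_linear} for this $J$, and we
ignore it. Otherwise put $\mu=\min_{w\in Q}\langle c+b,w\rangle\in\mathbb Q$. For
$(N,y)\in\Sigma_\tau$, put
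$$\delta=\langle y,\bar\eta\rangle+N\mu=N\min_{w\in Q}\langle\alpha+b,w\rangle.$$
The first expression is linear in $(N,y)$ and has bounded denominator. The second shows
that $\delta\geq0$. So $\min\{\delta,d\}$ takes finitely many values, each on a Presburger
set. Divide $\Sigma_\tau$ into finitely many Presburger sets on which $\min\{\delta,d\}$ is
constant for every $(J,b,\eta)$, and let $\Sigma$ be one of them.

If $v\in[0,N]^J$ and $\gamma(v)=N\eta$, then $v/N\in Q$, and \eqref{eq_linear} gives
$$\langle\alpha+b,v\rangle=\delta+\langle c+b,v\rangle-N\mu\geq\delta.$$
So the elements $\eta$ with $\delta\geq d$ impose no conditions. For the others, $\delta$
is constant on $\Sigma$. For these $\eta$ and for $0\leq k<d$, put
$$R_{\eta,k}(N)=\{v\in\{0,\dots,N\}^J\mid
\gamma(v)=N\eta,\ \delta+\langle c+b,v\rangle-N\mu=k\}.$$
These sets are the fibers of a Presburger set, and they do not involve $y$. By Lemma
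\ref{lem_local} (ii), on $\Sigma$ we have
$$W_{J,b}(N,\chi)=T(V)\cap\bigcap_{\eta,k}\ \bigcap_{v\in R_{\eta,k}(N)}F_k(v).$$
\end{step}

\begin{step}
We show that this space varies algebraically with $N$.

Use the basis of $V^{\otimes d}$ given by $dx_i/x_i$ and $dz_j$. Then $F_k(v)$ is the
kernel of a matrix $C_k(v)$ with entries in $\mathbb Z[v]$, which records all the
contractions in $k+1$ slots. Put
$$G_{J,b}(N)=\sum_{\eta,k}\ \sum_{v\in R_{\eta,k}(N)}{}^tC_k(v)\,C_k(v).$$
The summands are real symmetric and positive semi-definite, so the kernel of the sum is
the intersection of the kernels of the $C_k(v)$. Thus
$$W_{J,b}(N,\chi)=T(V)\cap\Ker G_{J,b}(N)\qquad\text{on }\Sigma.$$
By \ref{say_Pres}, the entries of $G_{J,b}(N)$ are eventually polynomial periodic. We
discard finitely many $N$ and divide $\Sigma$ according to residue classes of $N$. Then we
may assume that, on $\Sigma$, each of the finitely many matrices $G_{J,b}(N)$ is the value
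at $t=N$ of a polynomial matrix $G_{J,b}(t)$. For arbitrary $b\in\mathbb N^J$, define
$G_{J,b}(t)$ by truncating $b$ as in Lemma \ref{lem_local} (iii).
\end{step}

\begin{step}
We construct a bounded constructible function
$\varphi:\mathbb A^1\times A\to\mathbb N$ such that
\begin{equation}\label{eq_phi}
h^0(Y,\mathcal F_{N,\chi})=\varphi(N,\lambda(y/N))\qquad\text{for }(N,y)\in\Sigma.
\end{equation}

Cover $Y$ by finitely many charts. Let $\mathcal P$ be a Poincar\'e bundle on $Y\times A$.
By Noetherian induction, $A$ is a finite disjoint union of locally closed subvarieties $A'$
with two properties. First, the direct image of
$\mathcal E\otimes M_\tau\otimes\mathcal P$ from $Y\times A'$ to $A'$ is free and commutes
with base change. Second, for the center $p$ of each chart, $M_\tau\otimes\mathcal P$ is
trivial near $\{p\}\times A'$. Fix a basis of the direct image and such trivializations.
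The Taylor coefficients of the basis sections at each $p$ are then $T(V)$-valued regular
functions on $A'$.

For $(t,\xi)\in\mathbb A^1\times A'$, consider the sections of
$\mathcal E\otimes M_\tau\otimes\xi$ such that, at each center, the coefficient of every
monomial $x^bz^a$ is killed by $G_{J,b}(t)$. Let $\varphi(t,\xi)$ be the dimension of this
space. It is the solution space of a system of linear equations in finitely many unknowns,
with coefficients regular on $\mathbb A^1\times A'$. So $\varphi$ is bounded and upper
semicontinuous there.

Let $t=N$ and $\xi=\lambda(y/N)$, so that $M_\tau\otimes\xi\cong M_\chi$. Near $p$, our
generator of this line bundle differs from $x^\alpha$ by a unit, which does not affect
membership in the $\mathcal O_Y$-submodule $\mathcal F_{N,\chi}$. By Lemma \ref{lem_local}
(i), membership on a whole chart is determined by the germ at its center. Hence
\eqref{eq_phi} follows from Step 2.
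\end{step}

\begin{step}
By \eqref{eq_phi}, the contribution of $\Sigma$ to $h^0(X_N,T\Omega^1_{X_N})$ is the
finite sum
$$\sum_{j\geq1}\#\{y\in\Sigma(N)\mid\varphi(N,\lambda(y/N))\geq j\}.$$
Apply Proposition \ref{prop_moving} to the constructible sets $\{\varphi\geq j\}$. By
\ref{say_Pres}, every term is eventually polynomial periodic. Summing over the finitely
many sets $\Sigma$ and types $\tau$ completes the proof.
\end{step}
\end{proof}

Our arguments treat one tensor functor at a time, and they do not determine the behavior
of the canonical volume, which involves all the plurigenera at once. We do not know the
answer to the following question:

\begin{ques}
Is there a positive integer $M$ such that, for large $N$, the volume $\vol(K_{X_N})$ is a
rational function of $N$ on each residue class modulo $M$?
\end{ques}

\begin{thebibliography}{KKMS}

\bibitem[Bog]{Bog}
F.~A.~Bogomolov, Points of finite order on an abelian variety,
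Izv. Akad. Nauk SSSR Ser. Mat. \textbf{44} (1980).

\bibitem[Bud]{Bud}
N.~Budur, Unitary local systems, multiplier ideals, and polynomial periodicity of Hodge
numbers, Adv. Math. \textbf{221} (2009).

\bibitem[ChHa]{ChHa}
J.~A.~Chen and C.~D.~Hacon, On the irregularity of the image of the Iitaka fibration,
Comm. Algebra \textbf{32} (2004).

\bibitem[CuSr]{CuSr}
S.~D.~Cutkosky and V.~Srinivas, On a problem of Zariski on dimensions of linear systems,
Ann. of Math. (2) \textbf{137} (1993).

\bibitem[GGK]{GGK}
Z.~Gao, T.~Ge and L.~K\"uhne, The uniform Mordell--Lang conjecture, arXiv:2105.15085.

\bibitem[Hir]{Hir}
E.~Hironaka, Polynomial periodicity for Betti numbers of covering surfaces,
Invent. Math. \textbf{108} (1992).

\bibitem[KKMS]{KKMS}
G.~Kempf, F.~Knudsen, D.~Mumford and B.~Saint-Donat, \textit{Toroidal embeddings I},
Lecture Notes in Math. \textbf{339}, Springer, 1973.

\bibitem[Kly]{Kly}
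A.~A.~Klyachko, Equivariant bundles on toral varieties,
Math. USSR-Izv. \textbf{35} (1990).

\bibitem[Lib]{Lib}
A.~Libgober, Alexander polynomial of plane algebraic curves and cyclic multiple planes,
Duke Math. J. \textbf{49} (1982).

\bibitem[Mor]{Mor}
A.~Moriwaki, Arithmetic height functions over finitely generated fields,
Invent. Math. \textbf{140} (2000).

\bibitem[Sak]{Sak}
M.~Sakuma, Homology of abelian coverings of links and spatial graphs,
Canad. J. Math. \textbf{47} (1995).

\bibitem[SaAd]{SaAd}
P.~Sarnak and S.~Adams, Betti numbers of congruence groups, with an appendix by
Z.~Rudnick, Israel J. Math. \textbf{88} (1994).

\bibitem[Shi]{Shi}
T.~Shibata, On generic vanishing for pluricanonical bundles,
Michigan Math. J. \textbf{65} (2016).

\bibitem[Woo]{Woo}
K.~Woods, Presburger arithmetic, rational generating functions, and quasi-polynomials,
J. Symb. Log. \textbf{80} (2015).

\bibitem[Zar]{Zar}
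O.~Zariski, On the irregularity of cyclic multiple planes,
Ann. of Math. (2) \textbf{32} (1931).

\end{thebibliography}

\end{document}
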